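\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Rob}{R^{\mathrm{ob}}}
\newcommand{\Rad}{R^{\mathrm{ad}}}

\begin{document}

\title{Sleeping bandits, rankings and minimax regret}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the minimax regret of adversarial bandits in which the available arms change over time and the learner competes with the best fixed ranking of the arms. With $n$ arms, at most $K$ of which are available in each of $T$ rounds, the regret is of order $\min\{T,\sqrt{KnT\log n}\}$ for all $2\le K\le n$ and all $T$, even against an oblivious adversary. The case $K=n$ closes the gap between $n\sqrt T$ and $n\sqrt{T\log n}$ left by Kleinberg, Niculescu-Mizil and Sharma in 2008. We also find the leading constant when $K=n^{o(1)}$ and $T\gg Kn\log n$: against adaptive adversaries the minimax regret is then $(1+o(1))\sqrt{(K-1)Tn\log n/2}$. The leading constant for sleeping experts follows as well.
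\end{abstract}

\section{Introduction and motivation}

In many sequential decision problems only some of the actions can be taken at a given time. Products go out of stock, roads close and news items expire. Comparison with the best fixed action then makes little sense, since no action need be available throughout.

Kleinberg, Niculescu-Mizil and Sharma \cite{KNS} proposed to compare the learner with the best fixed \emph{ranking} of the $n$ actions, which in each round plays the first available one. When all losses are observed (\emph{sleeping experts}), they showed that the minimax regret over $T$ adversarial rounds is of order $\sqrt{Tn\log n}$. When only the loss of the chosen action is observed (\emph{sleeping bandits}), they obtained the bounds
\[
\Omega\big(n\sqrt T\big)\qquad\text{and}\qquad O\big(n\sqrt{T\log n}\big).
\]
The upper bound comes from running the algorithm EXP4 \cite{ACFS} with the $n!$ rankings as experts. If at most $K$ arms are available at a time, it becomes $O(\sqrt{KnT\log n})$, see \cite{EWLK}. To the best of our knowledge the gap has remained open. We address two questions:
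\begin{itemize}
\item[(i)] is the logarithm necessary, and what is the correct dependence on $K$?
\item[(ii)] can the structure of rankings be exploited to gain even a constant factor over the bound for $n!$ unrelated experts?
\end{itemize}

There are reasons to suspect that the logarithm is an artefact. For ordinary bandits the logarithm produced by exponential weights can be removed \cite{AB}. Moreover, if the losses are binary and some ranking has zero loss, a simple bandit algorithm has total loss $O(n^2)$, with no logarithm \cite{EWLK}.

We show that the logarithm is nevertheless necessary. The reason is that a ranking is a conditional rule: its second arm is played when the first is unavailable. An adversary can make the second arm good when this condition holds and equally bad when it fails. On average the arm then looks like any other, and the learner cannot recognise it without also finding the condition.

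For the second question we place a probability distribution on rankings and study the events ``$a$ comes first in $S$''. We show that an adversary can keep finding sets $S$ for which these events are almost equally likely, until almost all of the entropy $\log n!$ has been spent. This gives a negative answer when $K=n^{o(1)}$.

\subsection*{Organisation of the paper and summary of results}

Section \ref{sec:prelim} defines the minimax regrets $\Rob$ and $\Rad$ against oblivious and adaptive adversaries, and gives an upper bound with an explicit constant. Section \ref{sec:window} constructs a hard instance which involves only the first two positions of a ranking.

Section \ref{sec:order} chains many such instances by a merging procedure. This yields our first main result, Theorem \ref{thm:order}: for all $2\le K\le n$ and $T\ge1$, both $\Rob$ and $\Rad$ are
\[
\Theta\big(\min\{T,\sqrt{KnT\log n}\}\big).
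\]

Section \ref{sec:constant} uses a different construction to prove our second main result, Theorem \ref{thm:constant}: if $n\to\infty$, $K=n^{o(1)}$ and $T/(Kn\log n)\to\infty$, then
\[
\Rad(n,K,T)=(1+o(1))\sqrt{\tfrac12(K-1)\,T\,n\log n}.
\]
Section \ref{sec:related} compares our arguments with earlier ones, and Section \ref{sec:conclusion} lists what remains open. The more technical proofs are collected in an appendix.

\section{Preliminaries: sleeping bandits in brief}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ for the set of arms. Logarithms are natural. A \emph{ranking} $\sigma$ is a linear order on $[n]$, and $\sigma(S)$ is the first element of a non-empty set $S$ in this order.

In round $t=1,\dots,T$ the adversary chooses a non-empty set $S_t\subseteq[n]$ of at most $K$ \emph{awake} arms, together with losses $\ell_t:S_t\to[0,1]$. The learner sees $S_t$, chooses $A_t\in S_t$, possibly at random, and observes $\ell_t(A_t)$. An \emph{oblivious} adversary fixes the sequence $(S_t,\ell_t)_{t\le T}$ in advance. An \emph{adaptive} adversary may use $A_1,\dots,A_{t-1}$ and private randomness in round $t$.

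\begin{definition}
The \emph{regret} of a learner against an adversary is
\[
\max_\sigma\ \E\sum_{t=1}^T\big(\ell_t(A_t)-\ell_t(\sigma(S_t))\big).
\]
Its infimum over learners of the supremum over oblivious, respectively adaptive, adversaries is denoted by $\Rob(n,K,T)$, respectively $\Rad(n,K,T)$.
\end{definition}

Clearly $\Rob\le\Rad\le T$. For adaptive adversaries this quantity is also called pseudo-regret. Moving the maximum inside the expectation can only increase it, so our lower bounds apply to that variant too.

We use the chain rule and the data processing inequality for entropy $\Ent$ and mutual information $I$. We also use Pinsker's inequality, by which two laws at total variation distance $\delta$ have relative entropy at least $2\delta^2$. The relative entropy $\kl(p,p')$ of two Bernoulli laws has second derivative $1/(p(1-p))$ in $p$. Hence, for $0<\varepsilon<1/2$, Taylor's formula gives
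\begin{equation}\label{eq:kl}
\kl(p,p')\le\frac{2(p-p')^2}{1-4\varepsilon^2}\qquad\text{for }p,p'\in[\tfrac12-\varepsilon,\tfrac12+\varepsilon].
\end{equation}

The following upper bound is obtained by the information ratio method of Russo and Van Roy \cite{RV}, combined with minimax duality as in \cite{BDKP,LS}. We include a proof because we need the exact factor $K-1$.

\begin{proposition}\label{prop:upper}
$\Rad(n,K,T)\le\sqrt{\frac12(K-1)\,T\log n!}$.
\end{proposition}
\begin{proof} See Appendix. \end{proof}

\section{A hard instance on a single window}\label{sec:window}

In this section we show that locating the first two among $2k$ arms can cost regret of order $\sqrt{k\tau\log k}$ in $\tau$ rounds.

\begin{definition}
A \emph{window} is a set $W$ of $2k$ arms. An \emph{answer} for $W$ is an ordered pair $(u,a)$ of distinct elements of $W$. A ranking \emph{agrees} with the answer if, among the elements of $W$, it places $u$ first and $a$ second.

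A \emph{phase} of length $\tau$ on $W$ consists of a random answer $(u,a)$ and a random sequence $(S_t,\ell_t)_{t\le\tau}$ with $a\in S_t\subseteq W$, drawn independently of the learner.
\end{definition}

During a phase, all rankings that agree with the answer make the same choices: they play $u$ if it is awake and $a$ otherwise. The \emph{regret in the phase} is the expected total loss of the learner minus that of these rankings, where the expectation includes the choice of the answer.

\begin{definition}\label{def:gated}
Split $W$ into a set $U$ of $k$ \emph{gates} and a set $V$ of $k$ \emph{targets}, and let $0<\varepsilon\le1/4$. In the \emph{gated phase} the answer $(u,a)$ is uniform on $U\times V$. Given the answer, the rounds are independent and are generated as follows:
\begin{enumerate}[(i)]
\item a vector $x_t\in\{-1,1\}^U$ is drawn uniformly, and $S_t=V\cup\{g\in U:x_{t,g}=-1\}$;
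\item the losses are independent Bernoulli variables, with mean $\frac12-\varepsilon x_{t,u}$ for the arm $a$ and mean $\frac12$ for all other arms.
\end{enumerate}
\end{definition}

A ranking which agrees with $(u,a)$ plays $a$ exactly when $a$ is good. Its expected loss is therefore $\frac12-\frac\varepsilon2$ per round, whereas that of every fixed target is $\frac12$. Informally, testing one target requires about $\varepsilon^{-2}\log k$ plays, since its losses must be compared with each of the $k$ gates. The learner sees $x_t$ before playing and may reserve each target for the rounds in which it is most informative. The next lemma shows that this does not change the order of the total cost.

\begin{lemma}\label{lem:gate}
If $k\ge128$ and $\varepsilon^2\tau\le k\log k/3000$, every learner has regret at least $\varepsilon\tau/4$ in the gated phase of length $\tau$.
\end{lemma}
\begin{proof} See Appendix. \end{proof}

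\begin{proposition}\label{prop:phase}
Let $k=1$ or $k\ge128$. For every window of size $2k$ and every $\tau\ge1$ there is a phase of length $\tau$, with losses in $\{0,1\}$, in which every learner has regret at least
\[
2^{-8}\min\big\{\tau,\sqrt{k\tau\log(4k)}\big\}.
\]
\end{proposition}
\begin{proof}
For $k\ge128$ take the gated phase with $\varepsilon=\min\{1/4,\sqrt{k\log(4k)/(4000\tau)}\}$. Since $\log(4k)\le\frac97\log k$, Lemma \ref{lem:gate} applies. The claim follows from $4\sqrt{4000}<2^8$.

For $k=1$ let $(u,a)$ be a uniform ordering of the two arms, and keep both awake. Give $u$ and $a$ independent Bernoulli losses of means $\frac12-\varepsilon$ and $\frac12+\varepsilon$, where $\varepsilon=1/(6\sqrt\tau)$. By \eqref{eq:kl} and the chain rule, the laws of the learner's history under the two answers have relative entropy at most $9\varepsilon^2\tau=1/4$. Their total variation distance is thus less than $1/2$. In each round the learner therefore plays $a$ with probability at least $1/4$, and its regret is at least $2\varepsilon\cdot\tau/4=\sqrt\tau/12$.
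\end{proof}

\section{The order of the minimax regret}\label{sec:order}

The regrets of successive phases add up, provided that one ranking agrees with all their answers. We now look for long sequences of windows with this property.

\begin{example}
Let $n=4k$. Take any window, discard the two arms of its answer, take a window among the remaining arms, and continue for $k$ phases. A ranking that begins with the discarded arms, in the order of their removal, agrees with every answer. For large $n$ and $T$, phases of length $\lfloor T/k\rfloor$ give total regret of order $n\sqrt{T\log n}$. This already settles the case $K=n$. \qed
\end{example}

For smaller $K$ this procedure produces $\log K$ in place of $\log n$. To recover the difference we reuse the arms, as in a multiway merge sort.

\begin{lemma}\label{lem:merge}
Let $n\ge4k$. There are an integer
\[
D\ge\frac{n\log n}{16\log(4k)}
\]
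and a rule choosing windows $W_1,\dots,W_D$ of size $2k$, each as a function of the answers for the previous ones, such that for every sequence of answers some ranking agrees with all of them.
\end{lemma}
\begin{proof}
We first describe how to merge $4k$ disjoint lists of length $s$. Repeat the following step $ks$ times. Take as the window the heads of $2k$ non-empty lists. On receiving the answer $(u,a)$, remove $u$ and $a$ from their lists and append them, in this order, to an output list. Before each step fewer than $2ks$ arms have been removed, so fewer than $2k$ lists are empty and the step is possible. At the end, append to the output what is left of each input list.

The output preserves the order of every input list. It also agrees with every answer received, since the other members of a window are appended after $u$ and $a$.

Now let $h=\lfloor\log n/\log(4k)\rfloor\ge1$, and let $n'$ be the largest multiple of $(4k)^h$ not exceeding $n$. Then $n'\ge n/2$. Start from $n'$ lists of length one and make $h$ passes, in each of which the current lists are merged in groups of $4k$. Later passes preserve the orders already built, so any ranking extending the final lists agrees with all the answers. Each pass uses $n'/4$ windows. Thus $D=hn'/4$, and the bound follows from $h\ge\log n/(2\log(4k))$.
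\end{proof}

We are ready for the first main result.

\begin{theorem}\label{thm:order}
For all $2\le K\le n$ and $T\ge1$,
\[
2^{-15}\min\{T,\sqrt{KnT\log n}\}\le\Rob(n,K,T)\le\Rad(n,K,T)\le\min\{T,\sqrt{KnT\log n}\}.
\]
The lower bound holds with losses in $\{0,1\}$.
\end{theorem}
\begin{proof}
The upper bound follows from Proposition \ref{prop:upper}. For the lower bound put $k=\lfloor K/4\rfloor$ if $K\ge512$, and $k=1$ otherwise. Then $K/512\le k\le K/2$. We have $n\ge4k$ unless $k=1$ and $n\in\{2,3\}$, and in that case the conclusion of Lemma \ref{lem:merge} holds with $D=1$.

Let $D'=\min\{D,T\}$ and $\tau=\lfloor T/D'\rfloor$, so that $D'\tau\ge T/2$. On each of the first $D'$ windows of Lemma \ref{lem:merge} in turn, run the phase of Proposition \ref{prop:phase} with fresh randomness. In any remaining round offer a single arm with loss $0$. Let $\sigma$ be a ranking that agrees with all the answers.

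Conditionally on everything that precedes a phase, its window is fixed and the learner is a learner for that phase. Hence the expected total loss of the learner exceeds that of $\sigma$ by at least
\[
2^{-8}D'\min\big\{\tau,\sqrt{k\tau\log(4k)}\big\}\ge2^{-8}\min\Big\{\frac T2,\sqrt{\frac{D'Tk\log(4k)}2}\Big\}.
\]
If $D'=T$, the last square root is at least $T/2$. If $D'=D$, it is at least $\sqrt{knT\log n/32}\ge2^{-7}\sqrt{KnT\log n}$. Finally, the answers, sets and losses are independent of the learner's randomness. By averaging, some fixed realisation of them gives the stated bound.
\end{proof}

\begin{remark}
In binary prediction with full information, a class with optimal mistake bound $M$ in the noiseless case has minimax regret of order $\sqrt{MT}$ for $T\ge M$ \cite{Alon}. Rankings under bandit feedback behave differently. For $K=n$ the algorithm \textsc{Level} of \cite{EWLK} gives $M=O(n^2)$, so by Theorem \ref{thm:order} the minimax regret exceeds $\sqrt{MT}$ by an unbounded factor. \qed
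\end{remark}

\section{The leading constant}\label{sec:constant}

Throughout this section $n\to\infty$, while $K=K(n)\ge2$ and $T=T(n)$ satisfy
\begin{equation}\label{eq:regime}
\log K=o(\log n),\qquad T/(Kn\log n)\to\infty.
\end{equation}
Our adversary draws a hidden ranking, keeps track of its posterior distribution, and always offers a set whose first element is almost uniformly distributed. Subsection \ref{sub:states} identifies the two obstacles to finding such a set. Subsection \ref{sub:epochs} shows that removing them costs little entropy.

\subsection{States and balanced sets}\label{sub:states}

Fix $\beta\in(0,1/100)$ and put
\[
B=\lceil\beta^{-4}\rceil,\qquad n_0=\lfloor n/B\rfloor,\qquad \rho=\beta/K,\qquad r=\lceil\beta^{-2}\rceil,
\]
\[
q=\lceil(e/\rho)^{1/\beta}\rceil,\qquad m=\lceil K^2\beta^{-3}\log q\rceil.
\]
Let $d$ be the largest integer with $mq^{d+r}\le\beta n_0$, and let $h_0=n_0d\log q$. By \eqref{eq:regime}, both $\log q$ and $\log m$ are $o(\log n)$. Hence $d\ge1$ for large $n$, and
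\begin{equation}\label{eq:entropy}
(1-o(1))\,n\log n\le Bh_0\le n\log n.
\end{equation}

We work for the moment with one block of $n_0$ arms. An array $X=(X_{a,j})\in[q]^{n_0\times d}$ assigns a string of $d$ digits to each arm. Let $\sigma_X$ order the arms lexicographically by their strings, with ties broken by index.

\begin{definition}
A \emph{state} consists of a law $\mu$ for $X$ and counters $c_a\in\{0,\dots,d\}$, such that the first $c_a$ digits of each arm $a$ are $\mu$-almost surely constant. These digits form the \emph{settled prefix} of $a$. If $c_a<d$, the arm is \emph{live} and $Y_a=X_{a,c_a+1}$ is its \emph{current digit}. For a set $G$ of live arms we write $Y_G=(Y_a)_{a\in G}$.

A set $S$ of $K$ arms is \emph{balanced} if the law of $\sigma_X(S)$ under $\mu$ is within total variation distance $4\beta$ of the uniform law on $S$.
\end{definition}

As long as many arms are live, a balanced set exists unless some digit has a heavy value or a few digits carry much information about the others.

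\begin{lemma}\label{lem:three}
In every state with more than $\beta n_0$ live arms, at least one of the following holds:
\begin{enumerate}[(i)]
\item $\mu(Y_a=y)\ge\rho$ for some live arm $a$ and some $y\in[q]$;
\item some set $G$ of $K-1$ live arms satisfies $\sum_{a\text{ live},\,a\notin G}I_\mu(Y_a;Y_G)\ge m\beta^2/K$;
\item there is a balanced set.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix. \end{proof}

Next we attach losses to a balanced set $S$. Put $v=(K-1)/K^2$. For $a\in S$ define
\[
p_a=\mu(\sigma_X(S)=a),\qquad w_a=\min\Big\{1,\frac v{p_a(1-p_a)}\Big\},\qquad Z_a(x)=w_a\big(\mathbf 1\{\sigma_x(S)=a\}-p_a\big),
\]
with $w_a=1$ if $p_a\in\{0,1\}$. Then
\begin{equation}\label{eq:Z}
|Z_a|\le1,\qquad \E_\mu Z_a=0,\qquad \E_\mu Z_a^2=w_a^2p_a(1-p_a)\le v.
\end{equation}
The function $p(1-p)$ is $1$-Lipschitz on $[0,1]$ and equals $v$ at $p=1/K$. Since $S$ is balanced and $Kv\ge1/2$, we also have
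\begin{equation}\label{eq:gain}
\E_\mu Z_{\sigma_X(S)}(X)=\sum_{a\in S}\min\{p_a(1-p_a),v\}\ge Kv-\sum_{a\in S}\Big|p_a-\frac1K\Big|\ge(1-16\beta)Kv.
\end{equation}

\subsection{Epochs and their lengths}\label{sub:epochs}

Let $\tau_0=T/B$ and $\bar\tau=\lceil\tau_0/\beta\rceil$, and define $\varepsilon\in(0,1/2)$ by
\begin{equation}\label{eq:eps}
\frac{2\varepsilon^2v}{1-4\varepsilon^2}=\frac{h_0}{\tau_0}.
\end{equation}
As $v\ge1/(2K)$, relations \eqref{eq:regime} and \eqref{eq:entropy} give $\varepsilon^2\le Kn\log n/T\to0$.

\begin{definition}\label{def:epoch}
In an \emph{epoch} on a block, the adversary draws $X$ uniformly, and starts from the state in which $\mu$ is uniform and all counters are zero. While more than $\beta n_0$ arms are live and fewer than $\bar\tau$ rounds have been played, it performs the first applicable step below. Witnesses for Lemma \ref{lem:three} are chosen by a fixed rule depending only on the state.
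\begin{description}
\item[Test.] If (i) holds, check whether $Y_a=y$ and condition $\mu$ on the outcome. If $Y_a=y$, increase $c_a$ by one.
\item[Pin.] If (ii) holds, read $Y_G$, condition $\mu$ on its value, and increase $c_a$ by one for each $a\in G$.
\item[Play.] Otherwise offer a balanced set $S$ to the learner. Using fresh randomness, give each $a\in S$ a Bernoulli loss of mean $\frac12-\varepsilon Z_a(X)$. If the learner plays $A$ and suffers the loss $\ell$, replace $\mu(x)$ by
\begin{equation}\label{eq:update}
\mu(x)\big(1+2\varepsilon Z_A(x)(1-2\ell)\big).
\end{equation}
\end{description}
Only plays count as rounds, and the \emph{length} of the epoch is their number.
\end{definition}

The support of $\mu$ never grows, and every test or pin increases a counter or shrinks this support. The number of steps is therefore bounded.

Call the \emph{record} the learner's random seed, its observations so far, and the outcomes of the tests and pins so far. Both the next step and the arm played in it are functions of the record. By \eqref{eq:Z}, formula \eqref{eq:update} is Bayes' rule. It follows by induction that $\mu$ is always the conditional law of $X$ given the record.

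\begin{lemma}\label{lem:length}
Against every learner, the expected length of an epoch is at least $(1-4\beta)\tau_0$.
\end{lemma}
\begin{proof} See Appendix. \end{proof}

The second main result follows by running one epoch on each block.

\begin{theorem}\label{thm:constant}
If $n\to\infty$, $K\ge2$, $\log K=o(\log n)$ and $T/(Kn\log n)\to\infty$, then
\[
\Rad(n,K,T)=(1+o(1))\sqrt{\tfrac12(K-1)\,T\,n\log n}.
\]
\end{theorem}
\begin{proof}
The upper bound is Proposition \ref{prop:upper}. For the lower bound take $B$ disjoint blocks of $n_0$ arms and run an epoch on each in turn, with independent arrays. After the last epoch offer a single arm with loss $0$. Let $\sigma$ be a ranking that restricts to $\sigma_X$ on each block, where $X$ is the array of that block.

Continue the learner arbitrarily beyond round $T$, so that the lengths $\tau_1,\dots,\tau_B\in[0,\bar\tau]$ of all the epochs are defined. Let $\hat\tau_i$ be the conditional expectation of $\tau_i$ given everything before epoch $i$. Lemma \ref{lem:length} gives $\sum_i\hat\tau_i\ge(1-4\beta)T$. The variables $\tau_i-\hat\tau_i$ are martingale differences, so for large $n$
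\[
\E\Big|\sum_i(\tau_i-\hat\tau_i)\Big|\le\bar\tau\sqrt B\le\frac{2T}{\beta\sqrt B}\le2\beta T.
\]
Hence the expected number of rounds $t\le T$ that belong to an epoch is
\[
\E\min\Big\{T,\sum_i\tau_i\Big\}\ge(1-6\beta)T.
\]

Whether a round belongs to an epoch is determined by the record before that round. If it does, then given the record the learner has expected loss $1/2$, by \eqref{eq:Z}. By \eqref{eq:gain}, the ranking $\sigma$ has expected loss at most $\frac12-(1-16\beta)\varepsilon Kv$. So the expected total loss of the learner in the first $T$ rounds exceeds that of $\sigma$ by at least $(1-22\beta)\varepsilon KvT$. By \eqref{eq:entropy} and \eqref{eq:eps},
\[
\varepsilon KvT=\sqrt{\tfrac12(1-4\varepsilon^2)K^2v\,T\,Bh_0}=(1-o(1))\sqrt{\tfrac12(K-1)\,T\,n\log n}.
\]
Fixing the $B$ arrays fixes $\sigma$ and yields an adaptive adversary. By averaging, some choice of the arrays achieves the same bound. Since $\beta$ is arbitrarily small, the theorem follows.
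\end{proof}

The construction also gives the leading constant when the learner observes the losses of all awake arms.

\begin{corollary}
Let $n\to\infty$ and $T/(n\log n)\to\infty$. For every $K$ with $2\le K\le n$, the minimax regret of sleeping experts, against oblivious or adaptive adversaries, is $(1+o(1))\sqrt{\frac12Tn\log n}$. The same formula holds for $\Rob(n,2,T)$.
\end{corollary}
\begin{proof}
With full information, exponential weights over $N$ experts has regret at most $\sqrt{\frac12T\log N}$ \cite[Theorem 2.2]{CL}. Take $N=n!$. For $\Rob(n,2,T)$ use Proposition \ref{prop:upper}.

For the lower bounds use the adversary of Theorem \ref{thm:constant} with $K=2$. If $S=\{a,b\}$, then $w_a=w_b=1$ and $Z_b=-Z_a$. Only the marginal law of each loss was used, so we may take $\ell_t(b)=1-\ell_t(a)$. Bandit feedback then reveals both losses. Moreover, the update \eqref{eq:update} no longer depends on the arm played, so the whole sequence can be drawn in advance. Averaging over this sequence concludes the proof.
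\end{proof}

\section{Related work on sleeping arms and expert advice}\label{sec:related}

Our results sit between the literature on changing action sets and that on bandits with expert advice. We discuss them in turn.

\subsection{Sleeping experts and bandits}

Concatenating hard instances while retiring their best arms goes back to the lower bounds of \cite{KNS}. For two awake arms, the order $\sqrt{Tn\log n}$ is recorded by Hazan, Kale and Shalev-Shwartz \cite[Theorem 12]{HKS}, who attribute it to \cite{KNS} and give an efficient algorithm within a logarithmic factor. So for bounded $K$ and large $T$ the order was known, and our contribution there is the constant. Adversaries that imitate sorting algorithms, as in Lemma \ref{lem:merge}, appear in mistake bound models for permutations \cite{FGLS}.

Much of the later work concerns computation. Kanade and Steinke \cite{KS} showed that an efficient no-regret algorithm would yield an efficient learner for DNF formulas, and Emamjomeh-Zadeh et al.\ \cite{EWLK} studied approximate regret. The internal regret of \cite{GSD} and the per-action regret of \cite{NM} use benchmarks different from ours.

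\subsection{Expert advice and noisy search}

For $K$ arms and $N$ arbitrary experts, Seldin and Lugosi \cite{SL} proved a lower bound of order $\sqrt{KT\log N/\log K}$. Building on \cite{CHZ}, Ito \cite{Ito} and Cesa-Bianchi et al.\ \cite{CEEO} obtained the optimal order $\sqrt{KT\log(N/K)}$ for restricted learners, who do not see the current advice before acting. Chase, Ito and Mehalel \cite{CIM} removed this restriction by means of an adaptive adversary. These results do not imply Theorem \ref{thm:order}. Their adversaries choose the advice of each expert freely, whereas here one set $S_t$ determines the advice of all $n!$ experts.

The idea of hiding one good expert in a batch that is fair on average comes from \cite{Ito,CIM}, and this is the closest precedent for Definition \ref{def:gated}. Our gates realise such batches with only two positions of a ranking. The fourth moment estimate in the proof of Lemma \ref{lem:gate} handles learners who see the advice, while keeping the adversary oblivious.

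In Section \ref{sec:constant}, asking questions whose answers are uniform under the posterior follows Horstein's scheme for channels with feedback \cite{Horstein}. Sharp constants for sorting by noisy pairwise comparisons are studied in \cite{WGZW,GX}. Removing correlations by conditioning on a few coordinates, with the sum of the marginal entropies as a potential, is the pinning method of Montanari \cite{Montanari} and of Raghavendra and Tan \cite{RT}.

\section{Conclusions and future work}\label{sec:conclusion}

We have shown that EXP4 over all rankings has optimal regret, up to a universal constant, for every number of arms, number of awake arms and horizon. When $K=n^{o(1)}$, the horizon is long and the adversary is adaptive, even the leading constant is that of the general bound for $n!$ experts.

Two questions about constants are not answered here. The first is whether Theorem \ref{thm:constant} extends to $K$ polynomial in $n$. Our proof needs many more than $K$ arms with the same settled prefix, and so cannot use all of the entropy in that range. The second is whether an oblivious adversary can achieve the same constant when $K\ge3$.

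\appendix
\section{Proofs}

\subsection*{Proofs from Section \ref{sec:prelim}}

\noindent\textbf{Proposition \ref{prop:upper}.} $\Rad(n,K,T)\le\sqrt{\frac12(K-1)\,T\log n!}$.

\begin{proof}
The learner may replace each observed loss by a Bernoulli variable with that mean. This amounts to playing against a randomised adversary with binary losses, with the same expected regret against each ranking. So we may assume binary losses.

There are now finitely many deterministic learners, and finitely many pairs consisting of a deterministic adversary and a ranking $\sigma$. By von Neumann's minimax theorem, it suffices to find, for each prior on such pairs, a learner whose expected total loss exceeds that of $\sigma$ by at most the stated bound.

Let the subscript $t$ denote conditioning on the learner's observations up to and including $S_t$. Put $A_t^*=\sigma(S_t)$ and $p_a=\PP_t(A_t^*=a)$. The learner draws $A_t$ from $p$, conditionally independently of $(\sigma,\ell_t)$. Its conditional expected regret in round $t$ is
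\[
r_t=\sum_ap_a\Delta_a,\qquad \Delta_a=\E_t\ell_t(a)-\E_t[\ell_t(a)\mid A_t^*=a],
\]
where sums are over the arms with $p_a>0$. Let
\[
g_t=I_t\big(\sigma;(A_t,\ell_t(A_t))\big)=\sum_ap_aI_t(\sigma;\ell_t(a)).
\]
We claim that $g_t\ge2r_t^2/(K-1)$. If some $p_a$ equals $1$, then $r_t=0$ and there is nothing to prove. Otherwise $\E_t[\ell_t(a)\mid A_t^*\ne a]-\E_t\ell_t(a)=p_a\Delta_a/(1-p_a)$. Data processing and Pinsker's inequality give
\[
I_t(\sigma;\ell_t(a))\ge I_t(\mathbf 1\{A_t^*=a\};\ell_t(a))\ge2p_a\Delta_a^2+2(1-p_a)\Big(\frac{p_a\Delta_a}{1-p_a}\Big)^2=\frac{2p_a\Delta_a^2}{1-p_a}.
\]
Thus $g_t\ge2\sum_a(p_a\Delta_a)^2/(1-p_a)$. The claim follows by the Cauchy--Schwarz inequality, since $\sum_a(1-p_a)\le K-1$.

By the chain rule, $\E\sum_tg_t\le\Ent(\sigma)\le\log n!$. Therefore
\[
\E\sum_tr_t\le\Big(T\,\E\sum_tr_t^2\Big)^{1/2}\le\sqrt{\tfrac12(K-1)\,T\log n!}.\qedhere
\]
\end{proof}

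\subsection*{Proofs from Section \ref{sec:window}}

\noindent\textbf{Lemma \ref{lem:gate}.} \emph{If $k\ge128$ and $\varepsilon^2\tau\le k\log k/3000$, every learner has regret at least $\varepsilon\tau/4$ in the gated phase of length $\tau$.}

\begin{proof}
By conditioning on its seed we may assume that the learner is deterministic. Let $P_{u,a}$ be the law of its observations under the answer $(u,a)$, and let $P_0$ be their law when all losses are fair coins. Let $N_a$ be the number of plays of $a$.

Under $P_{u,a}$, a ranking that agrees with the answer has expected total loss $\tau/2-\varepsilon\tau/2$. The learner has expected total loss at least $\tau/2-\varepsilon\E_{u,a}N_a$. So it is enough to prove
\begin{equation}\label{eq:goal}
\frac1{k^2}\sum_{u,a}\E_{u,a}N_a\le\frac\tau4.
\end{equation}

\emph{Truncation.} Put $b=\lfloor16\tau/k\rfloor$ and fix a target $a$. Let $J_t$ be the indicator that round $t$ is one of the first $b$ plays of $a$, and let $y_t=1-2\ell_t(A_t)$. Define
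\[
L_{u,t}=\prod_{s\le t}(1+2\varepsilon J_sx_{s,u}y_s),\qquad M_t=\frac1k\sum_{u\in U}L_{u,t}.
\]
Then $L_{u,\tau}$ is the density, with respect to $P_0$, of the variant of $P_{u,a}$ in which only the first $b$ plays of $a$ are biased. The variant coincides with $P_{u,a}$ up to the moment when the learner decides to play $a$ for the $(b+1)$-th time. The event $\{N_a>b\}$ therefore has the same probability under both. Since $\E_0M_\tau=1$, we obtain
\begin{equation}\label{eq:change}
\frac1k\sum_uP_{u,a}(N_a>b)=\E_0\big[M_\tau\mathbf 1\{N_a>b\}\big]\le P_0(N_a>b)+\tfrac12\E_0|M_\tau-1|.
\end{equation}

\emph{Moments.} Under $P_0$, the sign $y_t$ is uniform and independent of $x_t$, $J_t$ and the previous rounds. We have
\[
\E_0(1\pm2\varepsilon y_t)^4=1+24\varepsilon^2+16\varepsilon^4\le e^{24\varepsilon^2}.
\]
Hence $L_{u,t}^4\exp(-24\varepsilon^2\sum_{s\le t}J_s)$ is a supermartingale. As $\sum_sJ_s\le b$, this gives $\E_0L_{u,t}^4\le e^{24\varepsilon^2b}$.

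The increments of the martingale $M$ are
\[
M_t-M_{t-1}=2\varepsilon J_ty_t\xi_t,\qquad\text{where }\xi_t=\frac1k\sum_uL_{u,t-1}x_{t,u}.
\]
The vector $x_t$ is independent of the previous rounds, and independent uniform signs satisfy $\E(\sum_u\alpha_ux_u)^4\le3(\sum_u\alpha_u^2)^2$. Therefore
\[
\E_0\xi_t^4\le\frac3{k^4}\E_0\Big(\sum_uL_{u,t-1}^2\Big)^2\le\frac3{k^3}\sum_u\E_0L_{u,t-1}^4\le\frac3{k^2}e^{24\varepsilon^2b}.
\]
Although $J_t$ may depend on $x_t$, the Cauchy--Schwarz inequality gives
\begin{align*}
\E_0(M_\tau-1)^2=4\varepsilon^2\,\E_0\sum_tJ_t\xi_t^2&\le4\varepsilon^2\Big(\E_0\sum_tJ_t\Big)^{1/2}\Big(\sum_t\E_0\xi_t^4\Big)^{1/2}\\
&\le\frac{4\varepsilon^2\sqrt{3b\tau}}k\,e^{12\varepsilon^2b}.
\end{align*}
Write $z=\varepsilon^2\tau/k\le\log k/3000$. Since $b\le16\tau/k$, the last expression is at most
\[
\frac{16\sqrt3\,z\,e^{192z}}{\sqrt k}\le\frac{28}{3000}\cdot\frac{\log k}{k^{1/4}}\le\frac{28}{3000}\cdot\frac4e<\frac1{64}.
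\]
So the last term of \eqref{eq:change} is at most $1/16$.

\emph{Averaging.} At most $\tau/(b+1)\le k/16$ targets are played more than $b$ times. Averaging \eqref{eq:change} over $a$ thus gives $k^{-2}\sum_{u,a}P_{u,a}(N_a>b)\le1/8$. The left-hand side of \eqref{eq:goal} is then at most $b+\tau/8$, and $b\le\tau/8$ because $k\ge128$.
\end{proof}

\subsection*{Proofs from Section \ref{sec:constant}}

\noindent\textbf{Lemma \ref{lem:three}.} \emph{In every state with more than $\beta n_0$ live arms, either (i) some current digit has a value of probability at least $\rho$, or (ii) some set $G$ of $K-1$ live arms satisfies $\sum_{a\text{ live},\,a\notin G}I_\mu(Y_a;Y_G)\ge m\beta^2/K$, or (iii) there is a balanced set.}

\begin{proof}
Assume that (i) fails. For a live arm $a$ let $F_a$ be the distribution function of $Y_a$, and put
\[
\theta_j(a)=\min\big\{y\in[q]:F_a(y)\ge\min\{j\rho,1\}\big\},\qquad j=1,\dots,r.
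\]
All values of $Y_a$ have probability less than $\rho$, so $F_a(\theta_j(a))\le(j+1)\rho$.

There are at most $\sum_{c<d}q^c\le q^d$ possible settled prefixes of live arms, and at most $q^r$ possible vectors $(\theta_j(a))_{j\le r}$. More than $mq^{d+r}$ arms are live. Hence some set $C$ of $m$ live arms has a common settled prefix and common values $\theta_1,\dots,\theta_r$.

\emph{Independent digits.} Let $S\subseteq C$ have $K$ elements. Define $f:[q]^S\to S\cup\{*\}$ to be the index of the least coordinate if this index is unique, and $*$ otherwise. Let $(\zeta_a)_{a\in S}$ be independent and uniform on $(0,1)$, and put $Y'_a=\min\{y:F_a(y)\ge\zeta_a\}$. The $Y'_a$ are independent and have the same marginals as the $Y_a$.

If $(j-1)\rho<\zeta_a\le j\rho$, then $Y'_a\le\theta_j$. Each other coordinate exceeds $\theta_j$ with probability at least $1-(j+1)\rho$. Writing $s_+=\max\{s,0\}$, we get for each $a\in S$
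\begin{align*}
\PP(f(Y'_S)=a)&\ge\sum_{j=1}^r\rho\,\big(1-(j+1)\rho\big)_+^{K-1}\ge\int_{2\rho}^{(r+2)\rho}(1-s)_+^{K-1}\,ds\\
&=\frac{(1-2\rho)^K-(1-(r+2)\rho)_+^K}K\ge\frac{1-2\beta-e^{-1/\beta}}K\ge\frac{1-3\beta}K.
\end{align*}
Here we used $K\rho=\beta$ and $r\beta\ge1/\beta$. So the law of $f(Y'_S)$ is within total variation distance $3\beta$ of the uniform law on $S$.

\emph{First case.} Suppose that for some $S$ the laws of $Y_S$ and $Y'_S$ are within total variation distance $\beta$. Then
\[
\sum_{a\in S}\min\{\mu(f(Y_S)=a),1/K\}\ge1-4\beta.
\]
The arms of $S$ have the same settled prefix, so $f(Y_S)=a$ implies $\sigma_X(S)=a$ almost surely. The same inequality therefore holds with $\sigma_X(S)$ in place of $f(Y_S)$, and $S$ is balanced.

\emph{Second case.} Otherwise, Pinsker's inequality and the chain rule give, for every $K$-element set $S=\{a_1,\dots,a_K\}\subseteq C$,
\[
2\beta^2\le\sum_{a\in S}\Ent_\mu(Y_a)-\Ent_\mu(Y_S)=\sum_{i=2}^KI_\mu(Y_{a_i};Y_{a_1},\dots,Y_{a_{i-1}})\le\sum_{a\in S}I_\mu(Y_a;Y_{S\setminus\{a\}}).
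\]
Hence the average of $I_\mu(Y_a;Y_G)$, over all $G\subseteq C$ with $|G|=K-1$ and all $a\in C\setminus G$, is at least $2\beta^2/K$. Since $m\ge2K$, some $G$ satisfies
\[
\sum_{a\in C\setminus G}I_\mu(Y_a;Y_G)\ge(m-K+1)\frac{2\beta^2}K\ge\frac{m\beta^2}K,
\]
which gives (ii).
\end{proof}

\noindent\textbf{Lemma \ref{lem:length}.} \emph{Against every learner, the expected length of an epoch is at least $(1-4\beta)\tau_0$.}

\begin{proof}
Let $\tau$ be the length of the epoch and $\mu_{\mathrm{end}}$ its final law. The entropy $\Ent(\mu)$ starts at $h_0$. Define the \emph{cost} of a step as the conditional expectation, given the record, of the decrease of $\Ent(\mu)$ in that step. This is the mutual information between $X$ and the outcome of the step. The number of steps is bounded, so the expected total cost equals $h_0-\E\Ent(\mu_{\mathrm{end}})$. We bound separately the contributions of the three kinds of step.

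\emph{Plays.} By \eqref{eq:kl}, \eqref{eq:Z} and \eqref{eq:eps}, a round in which $A$ is played costs
\[
\E_\mu\,\kl\big(\tfrac12-\varepsilon Z_A(X),\tfrac12\big)\le\frac{2\varepsilon^2v}{1-4\varepsilon^2}=\frac{h_0}{\tau_0}.
\]

\emph{Tests.} A test that is positive with probability $p\ge\rho$ costs the binary entropy of $p$. By the choice of $q$ this is at most
\[
p\log(e/p)\le p\log(e/\rho)\le\beta p\log q.
\]
The expected sum of these probabilities $p$ is the expected number of positive tests. That number is at most $n_0d$, since each positive test increases a counter. So tests have expected total cost at most $\beta h_0$.

\emph{Pins.} Consider the potential $\Psi(\mu)=\sum_{a,j}\Ent_\mu(X_{a,j})$. It starts at $h_0$ and is non-negative. In any step its conditional expected decrease is the sum, over all digits, of the mutual information between the digit and the outcome. This is always non-negative, and for a pin it is at least $m\beta^2/K$. The expected number of pins is therefore at most $h_0K/(m\beta^2)$. Each pin costs $\Ent_\mu(Y_G)\le K\log q$. By the choice of $m$, pins have expected total cost at most $\beta h_0$.

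Together these bounds give
\begin{equation}\label{eq:budget}
h_0-\E\Ent(\mu_{\mathrm{end}})\le\frac{h_0}{\tau_0}\,\E\tau+2\beta h_0.
\end{equation}
If $\PP(\tau=\bar\tau)\ge\beta$, then $\E\tau\ge\beta\bar\tau\ge\tau_0$ and we are done. Otherwise, with probability at least $1-\beta$, the epoch ends with at most $\beta n_0$ live arms. On this event all digits of the other arms are constant, so $\Ent(\mu_{\mathrm{end}})\le\beta h_0$. Since $\Ent(\mu_{\mathrm{end}})\le h_0$ always, we get $\E\Ent(\mu_{\mathrm{end}})\le2\beta h_0$. Now \eqref{eq:budget} yields $\E\tau\ge(1-4\beta)\tau_0$.
\end{proof}

\end{document}
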